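\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\FPT}{\ensuremath{\mathrm{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathrm{W}[1]}}
\newcommand{\SST}{\textsc{Secluded Steiner Tree}}

\begin{document}

\title{Secluded Steiner Tree Above Guarantee\\ with Arbitrarily Many Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
In the \SST{} problem of Chechik et al.\ [ESA 2013], $p$ terminals of a graph have to be connected by a tree whose closed neighborhood has at most $k$ vertices and cost at most $C$. A solution can exist only if $k$ is at least the size $\ell$ of a minimum Steiner tree. Fomin et al.\ [FSTTCS 2015] gave an algorithm with parameter dependence $2^{\cO(p+r)}$, where $r=k-\ell$, and proved a co-\Wone-hardness result for the parameter $r$ alone.

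Our main result is that the number of terminals matters only for computing $\ell$. If the instance comes with a number $r\geq k-\ell$, then \SST{} can be solved deterministically in time $\cO(14^{r}\cdot nm\log W)$ for any number of terminals, where $W$ is the largest cost of a vertex. Without this extra input we obtain the running time $2^p\cdot n^{\cO(1)}+\cO(14^{k-\ell}\cdot nm\log W)$.

We also prove two lower bounds. Without the extra input, the dependence on $p$ cannot be better than for \textsc{Steiner Tree} itself. Unless $\FPT=\Wone$, the dependence on $r$ cannot be made subexponential, even for two terminals.
\end{abstract}

\section{Introduction}

Chechik, Johnson, Parter and Peleg~\cite{CJPP} proposed to judge a connection in a network by how much of the network can overhear it. A message sent along a subgraph is visible to the vertices of this subgraph and to their neighbors, and the number of these vertices is called the \emph{exposure}. Looking for a tree of small exposure that joins prescribed terminals leads to the following problem, which we state with costs as in~\cite{FGKK}.

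\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
\SST\\
\textbf{Input:} A graph $G$, costs $\omega\colon V(G)\to\mathbb{N}$, a nonempty set $S$ of $p$ terminal vertices, and integers $k,C\geq 0$.\\
\textbf{Question:} Does some set $T$ with $S\subseteq T\subseteq V(G)$ induce a connected subgraph and satisfy $|N[T]|\leq k$ and $\omega(N[T])\leq C$?
\end{minipage}}
\medskip

\noindent
In the problem \emph{without costs} the last condition is dropped. The case $p=2$ is known as \textsc{Secluded Path}. We write $\ell$ for the number of vertices of a minimum Steiner tree for $S$. Every solution has exposure at least $\ell$, so it is natural to measure the difficulty of an instance by the excess $k-\ell$.

\medskip
\noindent\textbf{Previous work.}
Chechik et al.~\cite{CJPP} proved that already \textsc{Secluded Path} is NP-hard, and they gave algorithms for graphs of bounded degree and of bounded treewidth. Fomin, Golovach, Karpov and Kulikov~\cite{FGKK} showed that \SST{} is \FPT{} in $k$, and that \textsc{Secluded Path} can be solved with parameter dependence $2^{r}$, where $r=k-\ell$. Their main theorem \cite[Theorem~5]{FGKK} solves \SST{} in time $2^{\cO(p+r)}\cdot nm\log W$ by random separation, and deterministically with an additional factor $\log n$. Here $W$ is the largest cost, and the proof uses $2^{20p+7r-27}$ colorings. They also proved co-\Wone-hardness for the parameter $r$ alone \cite[Theorem~6]{FGKK}.

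Later research has mostly concerned the variant of van Bevern et al.~\cite{BFMMSS}, in which the open neighborhood is bounded separately from the size of the solution. For connected subgraphs with forbidden induced subgraphs see Golovach et al.~\cite{GHLM} and Jansen et al.~\cite{JKW}, and for paths see Hanaka and Tsuru~\cite{HT} and the references there. We are not aware of any improvement of the $2^{\cO(p+r)}$ bound.

\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:alg} we remove $p$ from the parameter. Given an instance and a number $r\geq k-\ell$, we solve \SST{} deterministically in time $\cO(14^r\cdot nm\log W)$ and polynomial space (Theorem~\ref{thm:main}). Thus the problem is \FPT{} above $\ell$ whenever $\ell$ is known, and it is \FPT{} above every lower bound on $\ell$ that can be computed in polynomial time. If only the instance is given, we first compute $\ell$, and the earlier factor $2^{20p+7r}$ becomes the sum $2^p+14^r$, up to polynomial factors. On a yes-instance, a solution is found in time $\cO(14^{k-\ell}\cdot nm\log W)$ without knowing $\ell$ at all (Corollary~\ref{cor:main}).

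There is no conflict with the co-\Wone-hardness. The reduction in~\cite{FGKK} produces $G$, $S$ and $r$ and asks about the threshold $\ell+r$, which it does not compute. In its graphs, every connected set containing $S$ exposes all the vertices, so the hardness lies entirely in determining $\ell$. Theorem~\ref{thm:main} shows that this is the only obstacle.

In Section~\ref{sec:lower} we show that the form of these bounds cannot be improved. An algorithm that receives only the instance and runs in time $f(k-\ell)\cdot c^p\cdot n^{\cO(1)}$ would solve \textsc{Steiner Tree} in time $c^p\cdot n^{\cO(1)}$ (Theorem~\ref{thm:hint}). In particular, the extra input in Theorem~\ref{thm:main} is necessary unless $\mathrm{P}=\mathrm{NP}$. Moreover, $14^r$ cannot be replaced by an effectively subexponential function of $r$ unless $\FPT=\Wone$ (Theorem~\ref{thm:subexp}). We do not claim that the base $14$ is optimal.

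Our starting point is an observation used in \cite[Lemma~2]{FGKK}: at most $r$ vertices can be deleted from the exposed set without separating the terminals. Hence every spanning tree of the exposed set has at most $r$ non-terminal leaves. We grow such a tree by branching, in the manner of the algorithm of Kneis, Langer and Rossmanith~\cite{KLR} for \textsc{Max Leaf Spanning Tree}, and we count dead leaves as Kleitman and West~\cite{KW} do. Terminals cause two difficulties that need new arguments. First, a growing tree may lose its non-terminal leaves when it reaches terminals. We preprocess the graph so that the terminals lie in \emph{islands}, each of which gives back a non-terminal leaf. Second, the optimal solutions are too many to be listed. For example, take $r/2$ long cycles through a common terminal, with every fourth vertex a terminal; each cycle can be cut between any two consecutive terminals. Our branching therefore decides only \emph{whether} a path of degree-two vertices is cut, and dynamic programming decides afterwards \emph{where}.

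\section{Basic definitions and preliminaries}\label{sec:defs}

Graphs are finite, simple and undirected, with $n$ vertices and $m\geq 1$ edges. For $A\subseteq V(G)$, the set $N[A]$ consists of $A$ and all vertices adjacent to it, and $N(A)=N[A]\setminus A$. A set $A$ is \emph{connected} if the induced subgraph $G[A]$ is connected, and components are identified with their vertex sets. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$. We let $W\geq 2$ bound the costs and charge $\cO(\log W)$ time for an operation on sums of costs. For the classes \FPT{} and \Wone{} see~\cite{DF}. Theorem numbers of~\cite{FGKK} refer to the arXiv version. The following result is needed only when $\ell$ has to be computed.

\begin{proposition}[\cite{Nederlof}]\label{prop:steiner}
The size of a minimum Steiner tree for $p$ terminals in an unweighted graph can be computed in time $2^p\cdot n^{\cO(1)}$ and polynomial space.
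\end{proposition}

It is convenient to describe a solution by the vertices that it does not expose. Let $G$ be connected. A set $A\subseteq V(G)\setminus S$ is \emph{removable} if $S$ lies in one component of $G-A$. A set $Z$ is \emph{hideable} if $N[Z]$ is removable; note that then $Z\cap N[S]=\emptyset$. The \emph{slack} of a hideable set $Z$ is
\[
\sigma(Z)=\max\{|A\setminus Z| : A\supseteq Z \text{ and } A \text{ is removable}\}.
\]
We call $Z$ \emph{large} if $|Z|\geq n-k$ and $\omega(Z)\geq\omega(V(G))-C$. These two thresholds always refer to the input instance, also after the graph has been modified.

\begin{lemma}\label{lem:hide}
An instance is a yes-instance if and only if it has a large hideable set. Every large hideable set $Z$ satisfies $\sigma(Z)\leq k-\ell$.
\end{lemma}

\begin{proof}
If $T\supseteq S$ is connected, then $Z=V(G)\setminus N[T]$ is hideable, because $N[Z]\cap T=\emptyset$. It is large if $T$ is a solution. Conversely, if $Z$ is large and hideable, then the component $T$ of $G-N[Z]$ that contains $S$ satisfies $N[T]\cap Z=\emptyset$, so it is a solution. Finally, every removable set $A$ has at most $n-\ell$ vertices. Thus $|A\setminus Z|\leq (n-\ell)-(n-k)$ for $A\supseteq Z$.
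\end{proof}

A superset of a large set is large, so it suffices to consider inclusion-maximal hideable sets.

\begin{lemma}\label{lem:max}
Let $Z$ be an inclusion-maximal hideable set, let $T$ be the component of $G-N[Z]$ containing $S$, and let $Y=N(T)$. Then $V(G)$ is the disjoint union of $T$, $Y$ and $Z$. Moreover, $Y=N(Z)$ and $|Y|\leq\sigma(Z)$.
\end{lemma}

\begin{proof}
The set $V(G)\setminus N[T]$ is hideable and contains $Z$, so it equals $Z$. This gives the partition and $N(Z)\subseteq Y$. As $T$ is a component of $G-N[Z]$, we have $Y\subseteq N[Z]$, and hence $Y=N(Z)$. The set $Y\cup Z$ is removable, so $|Y|\leq\sigma(Z)$.
\end{proof}

\section{\FPT-algorithm for the problem parameterized above the guaranteed value}\label{sec:alg}

We begin by simplifying the neighborhood of the terminals in a connected graph $G$. The first three rules are applied exhaustively.

\medskip
\noindent\textbf{Rule 1.} If two terminals are adjacent, contract the edge between them into one terminal.

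\smallskip
\noindent\textbf{Rule 2.} If $|S|\geq 2$ and a terminal has exactly one neighbor $u$, where $u\notin S$, then add $u$ to $S$.

\smallskip
\noindent\textbf{Rule 3.} If $u\in N(S)$ and $N[u]\subseteq N[S]$, then add $u$ to $S$.

\medskip
Suppose that $|S|\geq 2$ afterwards, and fix a \emph{root} $s\in S$. The components of $G[N[S]]$ are called \emph{islands}, and their non-terminal vertices are called \emph{ports}. By Rules~1 and~2, every terminal has at least two neighbors, and all of them are ports of its island. The last rule is applied once to each island that it concerns.

\medskip
\noindent\textbf{Rule 4.} If an island does not contain $s$ and has exactly two ports $u$ and $w$, then delete all its terminals but one, and delete the edge $uw$ if it exists.

\begin{lemma}\label{lem:rules}
The rules can be applied in total time $\cO(nm)$. They do not change the family of hideable sets and do not increase the slack of any hideable set.
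\end{lemma}

\begin{proof}
Each application of Rules~1--3 takes time $\cO(m)$ and decreases $2|V(G)|-|S|$. Rule~4 takes linear time altogether.

Rules~1 and~4 change neither the set $V(G)\setminus N[S]$ nor the neighborhoods of its vertices. So it is enough to see that they preserve the removable sets. This is clear for Rule~1. Let $P$ be an island as in Rule~4; each of its terminals has neighborhood $\{u,w\}$. Since $s\notin P$, a set containing both $u$ and $w$ is removable in neither graph. If any other set of non-terminals is deleted, then in both graphs the rest of the island is connected and has the same neighbors outside $P$. Hence the removable sets are the same.

After Rule~2 or~3, every removable set was also removable before. So no new hideable set appears and no slack increases. Let $Z$ be hideable before the rule. Then $u\notin N[Z]$. For Rule~2 this holds because the terminal must reach another terminal in $G-N[Z]$, and for Rule~3 because $N[u]\subseteq N[S]$ is disjoint from $Z$. As $u$ is adjacent to a terminal, $Z$ remains hideable.
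\end{proof}

Until Theorem~\ref{thm:main}, we assume that the rules have been applied and that $|S|\geq 2$. A \emph{piece} is an island or a set $\{v\}$ with $v\notin N[S]$. The pieces are connected and partition $V(G)$, and the following holds.
\begin{itemize}
\item[(P1)] Every terminal has at least two neighbors, all of which are ports of its island. In particular, every island has at least two ports.
\item[(P2)] Every port has a neighbor outside its island, and no edge joins two different islands.
\item[(P3)] An island that does not contain $s$ and has exactly two ports induces a path on three vertices, with the ports as its ends.
\end{itemize}
The next lemma is the reason why terminals will not cost us any leaves.

\begin{lemma}\label{lem:spare}
For every island $P$ and every port $u\in P$, there is a port $x\in P-u$ such that $P-x$ is connected.
\end{lemma}

\begin{proof}
Start with the set $Q$ consisting of $u$ and the terminals adjacent to $u$. While $Q\neq P$, choose a vertex of $P\setminus Q$ adjacent to $Q$ and add it to $Q$ together with all terminals adjacent to it. The set $Q$ stays connected and contains every terminal adjacent to it, so each chosen vertex is a port. At least one port is chosen, by (P1); let $x$ be the last one. Every terminal adjacent to $x$ is adjacent to another port of $P$, so it was added earlier. Thus $P-x$ is the set $Q$ before the last step.
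\end{proof}

A \emph{frame} is a pair $(R,L)$ such that $R$ is a union of pieces, $s\in R$, $L\subseteq R\setminus S$, the set $R\setminus L$ is connected, and every vertex of $L$ has a neighbor in $R\setminus L$. The vertices of $L$ are the \emph{leaves} of the frame.

An \emph{outer piece} of $v\in R$ is a piece $P$ that is disjoint from $R$ and contains a neighbor of $v$. A vertex $x\in P$ is \emph{admissible} for $v$ if $P=\{x\}$, or if $x$ is a port such that $P-x$ is connected and contains a neighbor of $v$. An admissible vertex always exists: if $P$ is an island, apply Lemma~\ref{lem:spare} to a neighbor of $v$ in $P$, which is a port by (P1). To \emph{attach $P$ via $v$} is to choose an admissible $x$ and pass to
\[
(R\cup P,\ (L-v)+x).
\]
This is again a frame, and it has at least as many leaves as $(R,L)$.

\begin{lemma}\label{lem:leaves}
If $Z$ is an inclusion-maximal hideable set and $(R,L)$ is a frame with $R\cap Z=\emptyset$, then $|L|\leq\sigma(Z)$.
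\end{lemma}

\begin{proof}
The set $X=V(G)\setminus Z$ is connected by Lemma~\ref{lem:max}. It is a union of pieces because $Z\cap N[S]=\emptyset$. Hence we can attach pieces contained in $X$, one at a time, until we obtain a frame $(X,L')$. Then $|L'|\geq|L|$, and $Z\cup L'$ is removable.
\end{proof}

A leaf is \emph{dead} if it has no outer piece, and \emph{lean} if it has exactly one. A vertex of $R$ is \emph{rich} if it has an outer piece and is not a lean leaf. To \emph{expand} a rich vertex $w$ is to attach all its outer pieces via $w$. Since $w\notin L$ or $w$ has at least two outer pieces, this increases the number of leaves. For a lean leaf there is no immediate gain, and we use the following case distinction.

\begin{lemma}\label{lem:lean}
Let $v$ be a lean leaf of a frame $(R,L)$, with outer piece $P$. We can attach $P$, via $v$ or via another vertex, and select $v'\in P+v$ so that one of the following holds in the new frame.
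\begin{itemize}
\item[(a)] $v'$ is a dead leaf.
\item[(b)] $v'\in P$ and $v'$ is rich.
\item[(c)] $v'$ is a lean leaf, exactly one edge joins $P$ to $R$, all vertices of $P$ have degree two in $G$, and $v$ followed by the vertices of $P$ is a path ending in $v'$.
\item[(d)] $v'$ is a lean leaf, exactly one edge joins $P$ to $R$, $P=\{v'\}$, and $v'$ has at least two neighbors in its outer piece.
\end{itemize}
\end{lemma}

\begin{proof}
If a vertex of $R-v$ has a neighbor in $P$, attach $P$ via this vertex. Then $v$ remains a leaf and has no outer piece, so (a) holds with $v'=v$.

Assume now that $v$ is the only vertex of $R$ with a neighbor in $P$; we attach $P$ via $v$. Let $O$ be the set of vertices of $P$ that have a neighbor outside $R\cup P$. If some admissible vertex is not in $O$, make it the new leaf, and (a) holds. Otherwise all admissible vertices are in $O$. If $|O|\geq 2$, then some vertex of $O$ differs from the new leaf and is therefore rich, which gives (b).

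It remains to consider the case $O=\{v'\}$, where $v'$ is the only admissible vertex and becomes the new leaf. If $v'$ has two or more outer pieces, we have (b), so let $v'$ be lean. If $P=\{v'\}$, then (c) or (d) holds, according to whether $v'$ has one or more neighbors in its outer piece.

Finally, let $P$ be an island. Lemma~\ref{lem:spare} gives a port $x\neq v'$ such that $P-x$ is connected. As $x$ is not admissible, $v$ has no neighbor in $P-x$, so $vx$ is the only edge between $R$ and $P$. By (P2), every port has a neighbor outside $P$, and hence $x$ and $v'$ are the only ports. By (P3), $P$ induces a path $xtv'$. The neighbors of $x$ are $v$ and $t$, because $x\notin O$. The outer piece of $v'$ is a single vertex by (P2), so $v'$ has degree two as well. Thus (c) holds.
\end{proof}

The branching will determine a solution only up to some pendant paths. A nonempty connected set $H$ is a \emph{core} of a connected set $T$ if $H\subseteq T$ and all vertices of $N[T\setminus H]\setminus H$ have degree two in $G$.

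\begin{lemma}\label{lem:core}
Given a nonempty connected set $H$, in time $\cO(n^2\log W)$ we can either find a large hideable set or report failure. There is no failure if $H$ is a core of a connected set $T\supseteq S$ such that $V(G)\setminus N[T]$ is large.
\end{lemma}

\begin{proof}
Consider the subgraph induced by the vertices outside $H$ that have degree two in $G$, and call its components \emph{threads}. As $G$ is connected, every thread is a path. If some terminal lies neither in $H$ nor in a thread, we report failure.

An \emph{option} for a thread $\Gamma$ is a set $A\subseteq\Gamma$ such that $S\cap\Gamma\subseteq A$, the set $H\cup A$ is connected, and $N[A]\subseteq\Gamma\cup H$. Only the ends of $\Gamma$ have neighbors outside $\Gamma$. So an option is the union of a prefix and a suffix of $\Gamma$, each possibly empty, and there are $\cO(|\Gamma|^2)$ options.

Choose an option $A_\Gamma$ for every thread. Then $T'=H\cup\bigcup_\Gamma A_\Gamma$ is connected and contains $S$, so $V(G)\setminus N[T']$ is hideable. This set is the disjoint union of the fixed set $V(G)\setminus(N[H]\cup\bigcup_\Gamma\Gamma)$ and the sets $\Gamma\setminus N[H\cup A_\Gamma]$. For every thread and every size of $\Gamma\setminus N[H\cup A_\Gamma]$, we keep an option that maximizes the cost of this set. With prefix sums this takes $\cO(|\Gamma|^2)$ operations. We then process the threads one by one and store, for every total size, the largest attainable total cost. This takes $\cO(n|\Gamma|)$ operations per thread. We return a large set if some choice of options yields one, and report failure otherwise.

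Suppose that $H$ is a core of $T\supseteq S$. Then $T\setminus H$ is covered by the threads. For a thread $\Gamma$, put $A_\Gamma=T\cap\Gamma$. A neighbor of $A_\Gamma$ outside $H$ has degree two, so it lies in $\Gamma$. Consequently, a path in $G[T]$ from a vertex of $A_\Gamma$ to $H$ stays in $A_\Gamma$ until it meets $H$. Hence $A_\Gamma$ is an option, and these options give $T'=T$.
\end{proof}

We can now state and prove our main theorem.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance of \SST{} and an integer $r\geq 0$, runs in time $\cO(14^r\cdot nm\log W)$ and polynomial space, and either returns a solution or answers no. If $r\geq k-\ell$, then it answers no only on no-instances.
\end{theorem}

\begin{proof}
If the terminals do not lie in one component, we answer no. Otherwise we discard the other components, so that $G$ is connected. No slack exceeds $n$, so we may replace $r$ by $\min\{r,n\}$. We apply Rules~1--3. If only one terminal remains, then $V(G)\setminus N[S]$ is the unique maximal hideable set, and we check whether it is large. Otherwise we apply Rule~4 and search for a large hideable set as follows. By Lemmas~\ref{lem:hide} and~\ref{lem:rules}, any such set yields a solution of the input instance.

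\paragraph{Description of the algorithm}
A \emph{state} is a quadruple $(R,L,M,D)$, where $(R,L)$ is a frame and $M,D\subseteq R$. Informally, $R$ is a set of vertices guessed to be exposed, $M$ is a set of \emph{marked} vertices from which we do not grow $R$, and $D$ is a set of leaves that should stay leaves forever. To \emph{split} a state at an unmarked rich vertex $w$ is to recurse on the two states
\[
(R,L,M+w,D)\qquad\text{and}\qquad(R',L',M,D),
\]
where $(R',L')$ is obtained by expanding $w$. The recursion starts with the state in which $R$ is the island of $s$ and $L=M=D=\emptyset$. A state is processed in four steps.

\medskip
\noindent\textbf{Step 1.} If $|L|>r$, or $|M|>r$, or $D\not\subseteq L$, then discard the state.

\medskip
\noindent\textbf{Step 2.} If no unmarked vertex of $R$ has an outer piece, then let $H$ be the component containing $s$ of the subgraph induced by $\{v: N[v]\subseteq R\}$. Apply Lemma~\ref{lem:core} to $H$ and end this branch.

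\medskip
\noindent\textbf{Step 3.} Choose an unmarked vertex $v_0\in R$ that has an outer piece. If $v_0$ is rich, then split the state at $v_0$ and skip Step~4.

\medskip
\noindent\textbf{Step 4.} Now $v_0$ is a lean leaf. Put $(R_0,L_0)=(R,L)$. For $i=1,2,\ldots$, apply Lemma~\ref{lem:lean} to the leaf $v_{i-1}$ of $(R_{i-1},L_{i-1})$. Denote the attached piece by $P_i$, the new frame by $(R_i,L_i)$, and the selected vertex by $v_i$. Stop at the first index $q$ at which outcome (a) or (b) occurs. Then branch as follows.
\begin{itemize}
\item[i)] Recurse on $(R,L,M+v_0,D+v_0)$.
\item[ii)] If $q\geq 2$, recurse on $(R_1,L_1,M+v_1,D+v_1)$.
\item[iii)] If $v_q$ is dead, recurse on $(R_q,L_q,M,D+v_q)$.
\item[iv)] If $v_q$ is rich, split $(R_q,L_q,M,D)$ at $v_q$.
\end{itemize}

We return a solution if some application of Lemma~\ref{lem:core} succeeds, and answer no otherwise.

\paragraph{Running time}
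In every state, each vertex of $D$ is marked or has no outer piece. Hence $v_0\notin M\cup D$. Every other vertex that Step~4 adds to $M$ or $D$ lies outside $R$. So all these additions increase the size of the respective set. Also, $|L|$, $|M|$ and $|D|$ never decrease. Define
\[
\mu(R,L,M,D)=2^{\,r-|L|}\cdot 5^{\,r-|M|}\cdot(7/5)^{\,r-|D|}.
\]
The initial state has $\mu=14^r$, and every state that passes Step~1 has $\mu\geq 1$. A split produces two states whose measures sum to at most $\frac15+\frac12=\frac{7}{10}$ times the current measure. Each of the branches i) and ii) multiplies the measure by at most $\frac17$, and branch iii) by at most $\frac57$. Only one of iii) and iv) applies, and $\frac{7}{10}<\frac57$. Since $\frac17+\frac17+\frac57=1$, the measures of the children of a state sum to at most its own measure.

It follows that Lemma~\ref{lem:core} is applied at most $14^r$ times, and that at most $14^r$ states pass Step~1 on each level of the recursion. The sum $|L|+|M|+|D|$ grows with every recursive call, so such states occur on at most $3r+1$ levels. Each has at most four children. After the cut vertices of the islands have been computed once, attaching a piece takes time linear in the number of edges incident with it. So a state is processed in time $\cO(m)$, apart from Lemma~\ref{lem:core}. As $r\leq n\leq m+1$, the total time is $\cO(14^r\cdot nm\log W)$. A depth-first traversal of the recursion uses polynomial space.

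\paragraph{Correctness of the algorithm}
Whatever the algorithm returns is a solution. Suppose that the input is a yes-instance and that $r\geq k-\ell$ held for the given $r$. By Lemmas~\ref{lem:hide} and~\ref{lem:rules}, the reduced graph has a large inclusion-maximal hideable set $Z$ with $\sigma(Z)\leq r$. Let $T$ and $Y$ be as in Lemma~\ref{lem:max}, and let $X=T\cup Y$. Recall that $X$ is a union of pieces, and that a vertex of $X$ belongs to $Y$ exactly when it has a neighbor in $Z$.

Let $(R,L)$ be a frame with $R\subseteq X$. A \emph{tail} of $v\in R$ is a path $w_0w_1\ldots w_j$ with $j\geq 0$ such that
\[
w_0=v,\qquad w_1,\ldots,w_j\in X\setminus R,\qquad w_j\in Y,
\]
and, if $j\geq 1$, all of $w_0,\ldots,w_j$ have degree two in $G$. The tail is \emph{proper} if $j\geq 1$. On a proper tail, the neighbors of $w_j$ are $w_{j-1}$ and a vertex of $Z$, and the neighbors of $w_0$ are $w_1$ and a vertex of $R$. Therefore,
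\begin{equation}\label{eq:tail}
\parbox{0.85\textwidth}{$w_0,\ldots,w_{j-1}\in T$, and $\{w_1,\ldots,w_j\}$ is a component of $G[X\setminus R]$ whose only neighbor in $R$ is $w_0$.}
\end{equation}
In particular, a vertex has at most one tail, and tails of different vertices are disjoint.

A state $(R,L,M,D)$ is \emph{consistent} if
\begin{itemize}
\item[(C1)] $R\subseteq X$ and every marked vertex has a tail, and
\item[(C2)] $D\subseteq L$, and every neighbor in $X\setminus R$ of a vertex of $D$ lies on the tail of a marked vertex.
\end{itemize}
The initial state is consistent. A consistent state passes Step~1. Indeed, $|L|\leq r$ by Lemma~\ref{lem:leaves}, and $|M|\leq|Y|\leq r$ because the tails of the marked vertices end in distinct vertices of $Y$.

\begin{claim}\label{cl:attach}
Let a state be consistent, and let $P\subseteq X$ be an outer piece of an unmarked vertex. Attaching $P$, via any vertex, gives a consistent state.
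\end{claim}

\begin{proof}[Proof of the claim]
The piece $P$ lies in a component of $G[X\setminus R]$ that is adjacent to an unmarked vertex. By~\eqref{eq:tail}, $P$ is disjoint from the tails of all marked vertices, so these paths remain tails. By (C2), no vertex of $D$ has a neighbor in $P$. Thus $P$ is not attached via a vertex of $D$, and all vertices of $D$ remain leaves.
\end{proof}

\begin{claim}\label{cl:child}
A consistent state that reaches Step~3 has a consistent child.
\end{claim}

\begin{proof}[Proof of the claim]
Consider first a split of a consistent state at $w$. If $w\in Y$, then $w$ alone is a tail, and marking $w$ gives a consistent state. Otherwise $w\in T$. Then all outer pieces of $w$ lie in $X$, and expanding $w$ gives a consistent state by Claim~\ref{cl:attach}.

Now consider Step~4. Each $P_i$ is an outer piece of the unmarked vertex $v_{i-1}$. If all of $P_1,\ldots,P_q$ lie in $X$, then $(R_q,L_q,M,D)$ is consistent by Claim~\ref{cl:attach}. Adding a dead leaf to $D$ preserves consistency, and splits were treated above. So iii) or iv) yields a consistent child.

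Otherwise, let $h$ be the least index with $P_h\not\subseteq X$. Then $P_h=\{z\}$ for some $z\in Z$, and $v_{h-1}\in Y$. If $h=1$, then $v_0\in Y$ is a leaf whose only neighbor outside $R$ is $z$. Hence the child in i) is consistent.

Let $h\geq 2$. The applications $1,\ldots,h-1$ of Lemma~\ref{lem:lean} had outcome (c) or (d). Suppose that application $i\leq h-1$ had outcome (d). Then $P_{i+1}$ is an island that is joined to $R_i$ by at least two edges. This excludes (c) and (d) for the next application, so $q=i+1$. Then $h=q$ and $P_h$ is an island, a contradiction. Thus all these applications had outcome (c).

It follows that $v_1$, followed by the vertices of $P_2,\ldots,P_{h-1}$, is a path of degree-two vertices ending in $v_{h-1}\in Y$. This path is a tail of $v_1$ in the frame $(R_1,L_1)$. The leaf $v_1$ has only one neighbor outside $R_1$, and this neighbor is $z$ or lies on the tail. Since $(R_1,L_1,M,D)$ is consistent by Claim~\ref{cl:attach}, so is the child in ii).
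\end{proof}

The recursion is finite, so by Claim~\ref{cl:child} some consistent state $(R,L,M,D)$ ends in Step~2. By Lemma~\ref{lem:core}, the next claim completes the proof.

\begin{claim}
The set $H$ computed for this state is a core of $T$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $I=\{v:N[v]\subseteq R\}$. Then $s\in I\subseteq T$, and $I$ contains all unmarked vertices of $R$. Let $B$ consist of the vertices on the proper tails of marked vertices, except for the last vertex of each tail. Then $B\subseteq T\setminus I$ by~\eqref{eq:tail}.

Every neighbor of a vertex of $I\cup B$ is an unmarked vertex of $R$ or lies on the tail of a marked vertex. If such a neighbor belongs to $T$, then it is not the last vertex of a tail, so it lies in $I\cup B$. As $T$ is connected, $T=I\cup B$.

Take a proper tail $w_0\ldots w_j$ of a marked vertex. Its vertices have degree two and $w_j\notin T$. So $w_0\ldots w_{j-1}$ is a pendant path of $G[T]$: the only edge joining it to the rest of $T$ goes from $w_0$ to its neighbor in $R$. This neighbor does belong to $T$, since $T$ is connected and contains $s\notin B$. No path of $G[T]$ between two vertices of $I$ can enter such a pendant path. Hence $I$ is connected, $H=I$, and $T\setminus H=B$. Moreover, every vertex of $N[B]$ lies on a proper tail or in $T=H\cup B$. Thus all vertices of $N[B]\setminus H$ have degree two.
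\end{proof}

This proves the theorem.
\end{proof}

The following consequences need no input besides the instance.

\begin{corollary}\label{cor:main}
The following holds for \SST.
\begin{itemize}
\item[i)] It can be solved in time $2^p\cdot n^{\cO(1)}+\cO(14^{k-\ell}\cdot nm\log W)$ and polynomial space.
\item[ii)] On every yes-instance, a solution can be found in time $\cO(14^{k-\ell}\cdot nm\log W)$.
\item[iii)] If $\lambda=\lambda(G,S)$ is an integer lower bound on $\ell$ that can be computed in polynomial time, then the problem is \FPT{} parameterized by $k-\lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
For i), compute $\ell$ by Proposition~\ref{prop:steiner}. Answer no if $k<\ell$, and otherwise apply Theorem~\ref{thm:main} with $r=k-\ell$. For ii), apply the theorem with $r=0,1,2,\ldots$ until a solution is returned. This happens at the latest for $r=k-\ell$, and the running times form a geometric series. For iii), use $r=\max\{0,k-\lambda\}$.
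\end{proof}

\section{Lower bounds for the parameterization above the guaranteed value}\label{sec:lower}

The first term in Corollary~\ref{cor:main}\,i) is the time needed to solve \textsc{Steiner Tree}, and any faster algorithm for that problem can be substituted. We show that there is no other way to improve the dependence on $p$.

\begin{theorem}\label{thm:hint}
Let $c\geq 1$ be rational and let $f$ be any function. Suppose that an algorithm, given only $(G,S,k)$ with $k\geq\ell$, solves \SST{} without costs in time $f(k-\ell)\cdot c^p\cdot n^{\cO(1)}$. Then unweighted \textsc{Steiner Tree} can be solved in time $c^p\cdot n^{\cO(1)}$. In particular, $c=1$ is impossible unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Let $F$ be a connected graph with terminal set $S$, and let $q^*$ be the minimum number of edges of a tree in $F$ containing $S$. We may assume that $F$ has a pendant non-terminal vertex, as adding one does not change $q^*$. Let $e=|E(F)|$, and obtain $G$ by replacing each edge of $F$ with a path of $2e$ edges. A minimal tree of $G$ containing $S$ consists of whole paths, so $\ell=2eq^*+1<|V(G)|$.

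Consider the instances $(G,S,2eq+1)$. A minimum Steiner tree of $G$ has at most two neighbors on each of the $e$ paths, so its exposure is at most $\ell+2e$. Thus every $q>q^*$ gives a yes-instance. For $q=q^*$ we have $k=\ell$. This is a no-instance, because a connected set containing $S$ has at least $\ell$ vertices, and if it has exactly $\ell$ then it has a neighbor.

Run the assumed algorithm for $q=|V(F)|-1,|V(F)|-2,\ldots$, and abort each run when it exceeds the time bound for the case $k=\ell$. The first value of $q$ for which a run finishes with the answer no is $q^*$. The total time is $c^p\cdot|V(F)|^{\cO(1)}$. The last statement follows from the NP-hardness of \textsc{Steiner Tree}~\cite{Karp}.
\end{proof}

We turn to the dependence on $r$. Refutations of the Exponential Time Hypothesis were announced in 2026 (see~\cite{KPSXZ}), so we assume $\FPT\neq\Wone$ instead. Kundu et al.~\cite{KPSXZ} give barriers of this type for other problems, such as \textsc{Connected Vertex Cover}. The proof uses the standard binary encoding of the vertices of a clique, and binary trees serve as selectors as in the kernelization lower bound of \cite[Theorem~7]{FGKK}.

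\begin{theorem}\label{thm:subexp}
Let $g\geq 1$ be a computable, nondecreasing and unbounded integer function. If \textsc{Secluded Path} without costs can be solved in time $2^{r/g(r)}\cdot n^{\cO(1)}$ for $r=k-\ell\geq 0$, then $\FPT=\Wone$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Clique}, which is \Wone-complete when parameterized by the clique size $\kappa$~\cite{DF}. Let $F$ be a graph with at least one edge, and let $\kappa\geq 2$. Identify the vertices of $F$ with distinct strings in $\{0,1\}^b$, where $b=\lceil\log_2|V(F)|\rceil$. Put $k=\kappa(\kappa-1)(4b+1)+\kappa b$, so that $k\leq 5\kappa^2b$. The graph $G$ is built in polynomial time as follows.
\begin{itemize}
\item[i)] For each pair $1\leq i<j\leq\kappa$, create a gadget consisting of two complete binary trees $A_{ij}$ and $B_{ij}$ of depth $2b$. In each tree, label the leaves by the pairs $(x,y)$ with $x,y\in\{0,1\}^b$. Join the two leaves labeled $(x,y)$ if $xy\in E(F)$.
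\item[ii)] Arrange the gadgets in a row, and join the root of each $B$-tree to the root of the next $A$-tree. The terminals are the root of the first $A$-tree and the root of the last $B$-tree.
\item[iii)] For $1\leq i\leq\kappa$, $1\leq a\leq b$ and $\alpha\in\{0,1\}$, create a \emph{bit vertex} $z(i,a,\alpha)$ with $k$ pendant neighbors. Join the leaf $(x,y)$ of $A_{ij}$ to $z(i,a,x_a)$ and $z(j,a,y_a)$ for every $a$.
\end{itemize}
Note that a path from the root to a leaf in one of the trees exposes exactly $4b+1$ vertices of that tree.

Suppose that $x^1,\ldots,x^\kappa$ form a clique. The path that crosses each gadget through the leaves $(x^i,x^j)$ exposes $4b+1$ vertices in each of the $\kappa(\kappa-1)$ trees, and $\kappa b$ bit vertices. So its exposure is $k$.

Conversely, a solution contains no bit vertex, so it contains a path that crosses all the gadgets. In each gadget, this path begins with a root-to-leaf path of $A_{ij}$ whose leaf is labeled by an edge of $F$, and it ends with a leaf-to-root path of $B_{ij}$. Hence at least $\kappa(\kappa-1)(4b+1)$ tree vertices are exposed. For every $i$ and $a$, at least one of $z(i,a,0)$ and $z(i,a,1)$ is exposed. By the choice of $k$, exactly one of them is. The exposed bit vertices therefore define strings $x^1,\ldots,x^\kappa$, and the leaf reached in $A_{ij}$ is $(x^i,x^j)$. These strings form a clique of $F$.

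Since $F$ has an edge, $\ell\leq k$, and so $0\leq r\leq 5\kappa^2b$. If $g(r)\geq 5\kappa^2$, then $2^{r/g(r)}\leq 2^b\leq 2|V(F)|$. Otherwise $r$ is bounded by a computable function of $\kappa$. In both cases the assumed algorithm solves \textsc{Clique} in \FPT{} time.
\end{proof}

\end{document}
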